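\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rs}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\Alg}{\mathscr{A}}
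\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\C}{C}

\title[Liftings that respect coordinates]{Liftings of product measures that respect coordinates, from a single minimal prime ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary: 28A51. Secondary: 28A35, 06F20, 46A40.}
\keywords{Lifting, Lower density, Product measure, Consistent lifting, Strong lifting, Lattice-ordered group, Minimal prime ideal, Freudenthal's Spectral Theorem.}

\begin{document}

\begin{abstract}
We prove that the completed product of an arbitrary family of probability spaces has a lifting that respects coordinates: if a measurable set depends only on the coordinates in a set $J$, then so does its lift. This answers a question of Fremlin. The result was known for finitely many factors and for Maharam-type-homogeneous factors, and in general only for lower densities and linear liftings. The method can be phrased in terms of the representation of lattice-groups on their minimal spectra due to Ball, Marra, McNeill and Pedrini. We form a larger product, with one independent copy of each factor for every point of that factor, and read the entire lifting off one minimal prime ideal of its lattice-group $L^{\infty}$. One marginal of the lifting may be prescribed in full, and all the others on countable subalgebras. We also answer Fremlin's companion question, in the negative: no lower density for the usual measure on $\{0,1\}^{\N}$ is invariant under all permutations of the coordinates.
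\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In 1931, von Neumann \cite{vN} showed that a representative can be selected from each class of Lebesgue measurable sets modulo null sets in such a way that finite unions and complements are preserved. Such a selection is called a \emph{lifting}. Maharam \cite{Maharam} proved in 1958 that every complete probability space has one. (See \cite{IT}, \cite[Ch.\ 34]{Fremlin} and \cite{SMM} for systematic accounts, and Subsection \ref{ss:lift} for the definitions.)

Much of the later work asks whether a lifting can be made to fit additional structure: a topology, a group action, or a decomposition of the space as a product. We are concerned with the last of these. A subset $E$ of a product $X=\prod_{i\in I}X_i$ is \emph{determined by} $J\seq I$ if, whenever $x\in E$ and $y\rs J=x\rs J$, also $y\in E$. A lifting $\varphi$ for a product measure \emph{respects coordinates} if $\varphi(E)$ is determined by $J$ whenever $E$ is, for every $J\seq I$. To give such a lifting is to give liftings on all the subproducts at once, in a manner that commutes with all the projections.

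In 1982, Talagrand \cite{Talagrand} proved that every complete probability space has a \emph{consistent} lifting, that is, a lifting $\rho$ such that each finite power carries a lifting which acts on rectangles by applying $\rho$ to each side. Burke obtained liftings that respect coordinates on all finite products, in an unpublished note discussed in \cite{MMS00, SMM}. Fremlin \cite[346E]{Fremlin} obtained them on arbitrary products of Maharam-type-homogeneous spaces, using translation-invariant liftings of Cantor cubes. For general infinite products, three weaker statements are known, through work of Fremlin and of Macheras, Musia\l\ and Strauss:
\begin{itemize}
\item there is a \emph{lower density} that respects coordinates \cite[346G]{Fremlin}, \cite{MMS99};
\item there is a \emph{linear} lifting that respects coordinates \cite{MMS00};
\item there is a lifting that respects the single coordinates, and the initial segments of a given well-ordering of $I$ \cite[346H]{Fremlin}, \cite{MS96, MMS99}.
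\end{itemize}
Fremlin poses two problems at the end of his treatment \cite[346Z]{Fremlin}.
\begin{enumerate}
\item[(a)] Does every product of probability spaces have a lifting that respects coordinates?
\item[(b)] Does the usual measure on $\{0,1\}^{\N}$ have a lower density that is invariant under all permutations of the coordinates?
\end{enumerate}
To our knowledge both have remained open. We show that the answer to (a) is yes, and that the answer to (b) is no. Both proofs are in ZFC.

\begin{notation}
Throughout, $(X_i,\Sigma_i,\mu_i)_{i\in I}$ is a non-empty family of complete probability spaces. We put
\[
X:=\prod_{i\in I}X_i,\qquad \Sigma:=\bigotimes_{i\in I}\Sigma_i ,
\]
and write $\mu$ for the product measure and $\overline{\Sigma}$ for the completion of $\Sigma$. For $J\seq I$ we put $X_J:=\prod_{i\in J}X_i$, and for $B\seq X_i$ we put $[B]_i:=\{x\in X\mid x_i\in B\}$. Completing the factors does not change $\overline{\Sigma}$, so their completeness is no restriction.
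\end{notation}

\begin{remark}
The completion of the product does matter. Shelah \cite{Shelah} showed it consistent that Lebesgue measure has no lifting with Borel values. Burke and Shelah \cite{BS} extended this to linear liftings, and to arbitrary powers of $[0,1]$.
\end{remark}

Our construction can be phrased in the language of Ball, Marra, McNeill and Pedrini \cite{BMMP}, who do not consider liftings. They pull an Archimedean lattice-group $G$ with strong unit back from its maximal ideals to its \emph{minimal} prime ideals. There they adjoin characteristic functions of clopen sets, and obtain the projectable hull of $G$ as the group of functions patched together from elements of $G$ along finite partitions. Freudenthal's Spectral Theorem provides the passage from characteristic functions to arbitrary elements. In these terms, a lifting attaches to each point $x$ a minimal prime of $L^{\infty}(\mu)$. The difficulty in (a) is that the primes attached to $x$ and $y$ must agree on the functions of those coordinates where $x$ and $y$ agree. These constraints link all the points of $X$, and it is not clear how to meet them while choosing the primes one at a time.

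We therefore choose only one prime, in a larger lattice-group. In Section \ref{s:rep} we introduce the \emph{array space} $\Omega$ of the product, along with measure-preserving maps $p_x\colon\Omega\to X$, one for each $x\in X$. Any minimal prime of $L^{\infty}(\Omega)$ pulls back along these maps to a family of primes that satisfies all the constraints. It remains to find one for which the resulting selection changes each measurable set only negligibly; we call such a prime \emph{exact}. In Section \ref{s:ext} we show that exactness survives the adjunction of a characteristic function, by patching, and the passage to limits, by a martingale argument. Our main result, Theorem \ref{t:main}, follows in Section \ref{s:main}. It allows much of the marginals to be prescribed, and it yields strong liftings (Corollary \ref{c:strong}) and an extension of Talagrand's theorem (Corollary \ref{c:consistent}). Problem (b) is settled in Theorem \ref{t:perm}, by an independent argument.

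\begin{remark}
The patching step just described resembles that of \cite{BMMP}; our proofs do not depend on the main theorem of that paper. Transfinite recursion with martingales at limit stages is the classical route to the lifting theorem \cite{Maharam, IT}, \cite[\S 341]{Fremlin}. Translation-invariant liftings \cite[\S 345]{Fremlin} are also generated by a single ultrafilter, and our maps $p_x$ take the place of the translations. Replacing points by independent random points nearby is a familiar device in the correction of measurable hypergraphs; see Petrov \cite{Petrov}. What we believe to be new is that the recursion can be run on the array space, where respect for coordinates is automatic.
\end{remark}

\section{Preliminaries}\label{s:back}

\subsection{Minimal primes and components}\label{ss:primes}
For the following facts see \cite{BKW} and \cite[\S\S 1--2]{BMMP}. Let $G$ be an Archimedean lattice-ordered group with a strong unit. An ideal $\p\neq G$ is \emph{prime} if $G/\p$ is totally ordered. A prime $\p$ is minimal if, and only if, for each $g\in\p$ there is $h\notin\p$ with $|g|\wedge|h|=0$ \cite[3.4.13]{BKW}. Every prime contains a minimal prime and lies in a unique maximal ideal, so there is a surjection
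\[
\lambda\colon \Min G\longrightarrow\Max G .
\]
Writing $\widehat g\in\C(\Max G)$ for the Yosida representation of $g\in G$, we follow \cite{BMMP} in representing $g$ on the minimal spectrum by
\[
g^{\sharp}:=\widehat g\circ\lambda\colon\Min G\longrightarrow\R .
\]
For each $\p$, the map $g\mapsto g^{\sharp}(\p)$ is a unital lattice-group homomorphism that vanishes on $\p$. If $G$ is a Riesz space, this map is linear and has norm one.

Now let $(Y,T,m)$ be a probability space, and $G=L^{\infty}(Y,T,m)$. The components of the unit of $G$ are the classes of the characteristic functions $\one_E$, $E\in T$. Freudenthal's Spectral Theorem \cite[40.2]{LZ} reduces in this case to the fact that their linear combinations are uniformly dense in $G$. Call an ultrafilter of the Boolean algebra $T$ \emph{essential} if it has no null member.

\begin{lemma}\label{l:ultra}
\begin{enumerate}
\item[(i)] The map $\UU\mapsto\p_{\UU}:=\{f\in G\mid \{f=0\}\in\UU\}$ is a bijection from the essential ultrafilters of $T$ onto $\Min G$. Moreover, $\one_E^{\sharp}(\p_{\UU})$ is $1$ if $E\in\UU$, and $0$ otherwise.
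\item[(ii)] A subfamily of $T$ whose finite intersections all have positive measure is contained in an essential ultrafilter.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An essential ultrafilter $\UU$ contains every conull member of $T$, so $\p_{\UU}$ is a well-defined proper ideal. It is prime because it contains $f\vee0$ or $(-f)\vee 0$ for each $f$. It is minimal because, for $f\in\p_{\UU}$, the element $\one_{\{f=0\}}$ is orthogonal to $f$ and lies outside $\p_{\UU}$. Conversely, if $\p$ is a minimal prime, then $\UU:=\{E\mid\one_E\notin\p\}$ is an essential ultrafilter with $\p_{\UU}\seq\p$, whence $\p_{\UU}=\p$. Finally, $\p_{\UU}$ contains $1-\one_E$ when $E\in\UU$, and $\one_E$ when $E\notin\UU$. This gives injectivity and the last assertion.

(ii) The family, together with the conull sets, generates a proper filter. Extend it to an ultrafilter.
\end{proof}

\subsection{Liftings and lower densities}\label{ss:lift}
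Let $\overline T$ be the completion of $T$. A set is \emph{negligible} if it is contained in a null set.

\begin{definition}\label{d:lift}
A \emph{lifting of} a subalgebra $\Alg\seq\overline T$ is a Boolean homomorphism $\varphi\colon\Alg\to\overline T$ such that $\varphi(A)\sd A$ is negligible for all $A\in\Alg$, and $\varphi(A)=\varnothing$ for all negligible $A\in\Alg$. A \emph{lifting for} $m$ is a lifting of $\overline T$.

A \emph{lower density} for $m$ is a map $\theta\colon\overline T\to\overline T$ such that $\theta(\varnothing)=\varnothing$, $\theta(A\cap B)=\theta(A)\cap\theta(B)$, the set $\theta(A)\sd A$ is negligible, and $\theta(A)=\theta(B)$ whenever $A\sd B$ is negligible.
\end{definition}

A lifting also takes the same value on sets that differ negligibly. Hence a lifting of $T$ extends uniquely to a lifting for $m$. Both liftings and lower densities preserve inclusion.

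\subsection{Product measures}\label{ss:prod}
We need two standard facts.

\begin{lemma}\label{l:determined}
Let $E=F\times X_{I\setminus J}\in\overline{\Sigma}$, where $F\seq X_J$. Then there is $F_0\in\bigotimes_{i\in J}\Sigma_i$ such that $F\sd F_0$ is negligible in $X_J$. If $E$ is negligible, so is $F$.
\end{lemma}
\begin{proof}
Choose $E_0,N\in\Sigma$ with $N$ null and $E\sd E_0\seq N$; if $E$ is negligible, take $E_0=\varnothing$. By Fubini's Theorem there is $z\in X_{I\setminus J}$ such that the section of $N$ at $z$ is null. Let $F_0$ be the section of $E_0$ at $z$.
\end{proof}

Thus a lifting $\varphi$ for $\mu$ that respects coordinates induces a lifting $\varphi_J$ on each subproduct, by the rule
\begin{equation}\label{e:sub}
\varphi(F\times X_{I\setminus J})=\varphi_J(F)\times X_{I\setminus J},
\end{equation}
and $\varphi_J$ again respects coordinates. The liftings $\varphi_i:=\varphi_{\{i\}}$ are the \emph{marginals} of $\varphi$.

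\begin{lemma}\label{l:cond}
Consider a product of probability spaces $(Y_t,S_t,m_t)$, and sub-$\sigma$-algebras $T_t\seq S_t$. If $t_1,\ldots,t_r$ are distinct, and $f_j$ is a bounded measurable function on $Y_{t_j}$ for each $j$, then almost everywhere
\[
\E\Big(\prod_{j=1}^{r}f_j(y_{t_j})\,\Big|\,\bigotimes_tT_t\Big)=\prod_{j=1}^{r}\E(f_j\,|\,T_{t_j})(y_{t_j}).
\]
\end{lemma}
\begin{proof}
The right-hand side is $\bigotimes_tT_t$-measurable. By independence, it has the same integral as $\prod_jf_j(y_{t_j})$ over each finite-dimensional rectangle with sides in the $T_t$. These rectangles are closed under intersection and generate $\bigotimes_tT_t$.
\end{proof}

\section{Representing a product through its array space}\label{s:rep}

Put $D:=\{(i,v)\mid i\in I,\ v\in X_i\}$. The \emph{array space} of the product $X$ is
\[
\Omega:=\prod_{(i,v)\in D}X_i .
\]
A point $\omega\in\Omega$ is a table that proposes a substitute $\omega(i,v)$ for each point $v$ of each factor $X_i$. Carrying out these substitutions in a point $x\in X$ defines a map
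\[
p_x\colon\Omega\longrightarrow X,\qquad p_x(\omega):=\big(\omega(i,x_i)\big)_{i\in I}.
\]
Each $p_x$ is the projection of $\Omega$ onto a subproduct that is a copy of $X$. The property that matters is
\begin{equation}\label{e:key}
x\rs J=y\rs J\quad\Longrightarrow\quad p_x(\omega)\rs J=p_y(\omega)\rs J\ \text{ for all }\omega\in\Omega .
\end{equation}

We first show how (\ref{e:key}) works in the setting of \cite{BMMP}, with no measure present. The next proposition is a model for what follows, and is not used later. In it we identify $\Max\C(X)$ with $X$.

\begin{proposition}\label{p:model}
Let the $X_i$ be non-empty compact Hausdorff spaces. Then the map $\lambda\colon\Min\C(X)\to X$ has a section $x\mapsto\p_x$ with the following property. If $g\in\C(X)$ depends only on the coordinates in $J$, and $x\rs J=y\rs J$, then $g\in\p_x$ if, and only if, $g\in\p_y$.
\end{proposition}
\begin{proof}
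Let $e\in\Omega$ be given by $e(i,v):=v$, so that $p_x(e)=x$ for all $x$. Choose one minimal prime $\p$ of $\C(\Omega)$ with $\lambda(\p)=e$, and put
\[
\p_x:=\{g\in\C(X)\mid g\circ p_x\in\p\}.
\]
This is a prime whose members vanish at $x$, and the stated property follows from (\ref{e:key}). To see that $\p_x$ is minimal, let $g\in\p_x$, and choose $h\notin\p$ orthogonal to $g\circ p_x$. The function $h'(y):=\max\{|h(\omega)|\mid p_x(\omega)=y\}$ is continuous, since $p_x$ is a projection along a compact factor. It is orthogonal to $g$, and $h'\notin\p_x$ because $h'\circ p_x\geq|h|$.
\end{proof}

We return to probability spaces. Give $\Omega$ the product $\sigma$-algebra $\Lambda$ and the product measure $\nu$, the factor of index $(i,v)$ being $(X_i,\Sigma_i,\mu_i)$. Then every $p_x$ is measure-preserving. For $B\seq X_i$ put $[B]_{i,v}:=\{\omega\mid\omega(i,v)\in B\}$, so that
\begin{equation}\label{e:cyl}
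p_x^{-1}([B]_i)=[B]_{i,x_i}.
\end{equation}
Elements of $L^{\infty}(\nu)$ cannot be evaluated at $e$, so the right prime can no longer be found in one step. We shall approach it through smaller $\sigma$-algebras.

A \emph{subsystem} is a family $\TT=(T_i)_{i\in I}$ of sub-$\sigma$-algebras $T_i\seq\Sigma_i$. It determines the $\sigma$-algebras
\[
\Sigma(\TT):=\bigotimes_{i\in I}T_i\seq\Sigma,\qquad\Lambda(\TT):=\bigotimes_{(i,v)\in D}T_i\seq\Lambda ,
\]
and $p_x^{-1}$ maps the first into the second. By Lemma \ref{l:ultra}, the minimal primes of $L^{\infty}(\Omega,\Lambda(\TT),\nu)$ may be identified with the essential ultrafilters $\UU$ of $\Lambda(\TT)$. Given such a $\UU$, we define
\begin{align*}
\varphi_{\UU}(E)&:=\{x\in X\mid p_x^{-1}(E)\in\UU\}&&\text{for }E\in\Sigma(\TT),\\
\rho_{\UU,i}(B)&:=\{v\in X_i\mid [B]_{i,v}\in\UU\}&&\text{for }B\in T_i .
\end{align*}

\begin{definition}\label{d:exact}
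We call $\UU$ \emph{exact} if $\varphi_{\UU}(E)\sd E$ is negligible for every $E\in\Sigma(\TT)$. In that case $(\TT,\UU)$ is a \emph{stage}. A stage $(\TT',\UU')$ \emph{extends} $(\TT,\UU)$ if $T_i\seq T_i'$ for all $i$, and $\UU\seq\UU'$.
\end{definition}

If $\TT'$ is a larger subsystem than $\TT$, and $\UU'$ is any essential ultrafilter of $\Lambda(\TT')$ containing $\UU$, then $\UU=\UU'\cap\Lambda(\TT)$. Hence $\varphi_{\UU'}$ extends $\varphi_{\UU}$, and $\rho_{\UU',i}$ extends $\rho_{\UU,i}$.

\begin{lemma}\label{l:basic}
Let $\UU$ be an essential ultrafilter of $\Lambda(\TT)$.
\begin{enumerate}
\item[(i)] The maps $\varphi_{\UU}$ and $\rho_{\UU,i}$ are Boolean homomorphisms that send null sets to $\varnothing$, and $\varphi_{\UU}([B]_i)=[\rho_{\UU,i}(B)]_i$ for all $B\in T_i$.
\item[(ii)] If $E\in\Sigma(\TT)$ is determined by $J$, so is $\varphi_{\UU}(E)$.
\item[(iii)] If $\UU$ is exact, then $\varphi_{\UU}$ is a lifting of $\Sigma(\TT)$, and $\rho_{\UU,i}$ is a lifting of $T_i$.
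\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) holds because $\UU$ is an ultrafilter without null members, and because taking preimages under $p_x$ or under a coordinate map preserves Boolean operations and null sets; the formula is (\ref{e:cyl}). For (ii), if $x\rs J=y\rs J$ then $p_x^{-1}(E)=p_y^{-1}(E)$ by (\ref{e:key}). The first half of (iii) follows from (i). For the second half, $[\rho_{\UU,i}(B)\sd B]_i$ is negligible by (i), so $\rho_{\UU,i}(B)\sd B$ is negligible by Lemma \ref{l:determined}.
\end{proof}

The array space contains many overlapping copies of $X$. The next lemma says that, for predicting an event in one copy, partial information about all the copies is no better than the same information about that copy.

\begin{lemma}\label{l:commute}
For every subsystem $\TT$, every $E\in\Sigma$ and every $x\in X$,
\[
\E\big(\one_E\circ p_x\,\big|\,\Lambda(\TT)\big)=\E\big(\one_E\,\big|\,\Sigma(\TT)\big)\circ p_x\qquad\nu\text{-almost everywhere.}
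\]
\end{lemma}
\begin{proof}
Since $p_x$ preserves measure, the class of the right-hand side does not depend on the version chosen. Suppose $E=\bigcap_{i\in F}[B_i]_i$ with $F$ finite. Lemma \ref{l:cond}, applied in $\Omega$ and in $X$, shows that both sides equal $\prod_{i\in F}\E(\one_{B_i}\,|\,T_i)(\omega(i,x_i))$. The sets $E$ for which the identity holds form a Dynkin system, and therefore exhaust $\Sigma$.
\end{proof}

\section{Extension of exact primes}\label{s:ext}

We prove two extension lemmas. The first adjoins one characteristic function to one factor. On $\Omega$ this adds a new set for every point of that factor, but on $X$ it adds only one. The new measurable functions on $X$ are therefore patched from old ones along a partition of unity with two members; compare \cite[Theorem 4.5]{BMMP}.

\begin{lemma}\label{l:succ}
Let $(\TT,\UU)$ be a stage, let $i\in I$ and $A\in\Sigma_i$, and write $\rho:=\rho_{\UU,i}$. Let $g\colon X_i\to[0,1]$ be a $T_i$-measurable version of $\E(\one_A\,|\,T_i)$. Let $\TT'$ arise from $\TT$ on replacing $T_i$ by the $\sigma$-algebra generated by $T_i\cup\{A\}$.
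\begin{enumerate}
\item[(i)] There is a set $A'\seq X_i$ such that
\begin{equation}\label{e:admissible}
A'\sd A\text{ is negligible},\qquad\rho(\{g=1\})\seq A'\seq\rho(\{g>0\}).
\end{equation}
\item[(ii)] For every such $A'$ there is a stage $(\TT',\UU')$ that extends $(\TT,\UU)$ and satisfies $\rho_{\UU',i}(A)=A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sets $A\setminus\{g>0\}$ and $\{g=1\}\setminus A$ are null, by the definition of $g$. Since $\rho$ is a lifting of $T_i$, we may take $A':=\big(A\cap\rho(\{g>0\})\big)\cup\rho(\{g=1\})$.

(ii) For $v\in X_i$ put
\[
(A_v,g_v):=\begin{cases}(A,\ g)&\text{if }v\in A',\\ (X_i\setminus A,\ 1-g)&\text{if }v\notin A'.\end{cases}
\]
Then $g_v$ is a version of $\E(\one_{A_v}\,|\,T_i)$. By (\ref{e:admissible}) we have $v\in\rho(\{g_v>0\})$ in both cases; that is,
\begin{equation}\label{e:positive}
[\{g_v>0\}]_{i,v}\in\UU\qquad\text{for all }v\in X_i .
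\end{equation}

\begin{claim}\label{c:succ}
If $W\in\UU$, and $F\seq X_i$ is finite, then $W\cap\bigcap_{v\in F}[A_v]_{i,v}$ has positive measure.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:succ}]
The indices $(i,v)$, $v\in F$, are distinct, and $W\in\Lambda(\TT)$. By Lemma \ref{l:cond}, the measure in question is
\[
\int_W\ \prod_{v\in F}g_v\big(\omega(i,v)\big)\,d\nu(\omega).
\]
The integrand is non-negative, and it is strictly positive on $W\cap\bigcap_{v\in F}[\{g_v>0\}]_{i,v}$. This set lies in $\UU$ by (\ref{e:positive}), so it is not null.
\end{proof}

By the claim and Lemma \ref{l:ultra}, some essential ultrafilter $\UU'$ of $\Lambda(\TT')$ contains $\UU$ and all the sets $[A_v]_{i,v}$. Then $\rho_{\UU',i}(A)=A'$, so $\varphi_{\UU'}([A]_i)=[A']_i$ differs negligibly from $[A]_i$. Every member of $\Sigma(\TT')$ has the form
\[
(E_1\cap[A]_i)\cup(E_2\setminus[A]_i),\qquad E_1,E_2\in\Sigma(\TT),
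\]
because these sets form a $\sigma$-algebra that contains the generators. Since $\varphi_{\UU'}$ is a Boolean homomorphism extending $\varphi_{\UU}$, it changes each of them only negligibly. Thus $\UU'$ is exact.
\end{proof}

\begin{lemma}\label{l:limit}
Let $\delta$ be a limit ordinal, and let $(\TT^{\xi},\UU^{\xi})_{\xi<\delta}$ be stages, each extending the earlier ones. Let $T_i$ be the $\sigma$-algebra generated by $\bigcup_{\xi<\delta}T_i^{\xi}$, and put $\TT:=(T_i)_{i\in I}$. Then there is a stage $(\TT,\UU)$ that extends every $(\TT^{\xi},\UU^{\xi})$.
\end{lemma}
\begin{proof}
The $\sigma$-algebras $\Sigma(\TT)$ and $\Lambda(\TT)$ are generated by $\bigcup_{\xi}\Sigma(\TT^{\xi})$ and $\bigcup_{\xi}\Lambda(\TT^{\xi})$, respectively. If $\delta$ has uncountable cofinality, these unions are already $\sigma$-algebras, and $\UU:=\bigcup_{\xi}\UU^{\xi}$ is as required.

Otherwise we pass to a cofinal sequence, and assume that the stages are indexed by $n\in\N$. Write $\varphi_n:=\varphi_{\UU^n}$. For $E\in\Sigma(\TT)$ fix $\Sigma(\TT^n)$-measurable versions $f_n^E$ of $\E(\one_E\,|\,\Sigma(\TT^n))$, and put
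\begin{equation}\label{e:theta}
\theta(E):=\bigcap_{s\geq1}\ \bigcup_{m\in\N}\ \bigcap_{n\geq m}\varphi_n\big(\{f_n^E>1-1/s\}\big).
\end{equation}
By the Martingale Convergence Theorem, $f_n^E\to\one_E$ almost everywhere. Each of the countably many applications of a $\varphi_n$ in (\ref{e:theta}) changes its argument only negligibly. Hence
\begin{equation}\label{e:ae}
E\setminus\theta(E)\text{ is negligible for every }E\in\Sigma(\TT).
\end{equation}

\begin{claim}\label{c:limit}
Let $W\in\bigcup_n\UU^n$ and $r\geq1$. For $j=1,\ldots,r$, let $E_j\in\Sigma(\TT)$ and $x^j\in\theta(E_j)$. Then $W\cap\bigcap_{j=1}^{r}p_{x^j}^{-1}(E_j)$ has positive measure.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:limit}]
Apply (\ref{e:theta}) with $s=2r$. For $n$ large enough we have $W\in\UU^n$, and also
\[
W_j:=p_{x^j}^{-1}\big(\{f_n^{E_j}>1-1/(2r)\}\big)\in\UU^n\qquad\text{for }j=1,\ldots,r.
\]
Fix such an $n$. The set $V:=W\cap W_1\cap\cdots\cap W_r$ belongs to $\UU^n$, so $V\in\Lambda(\TT^n)$ and $\nu(V)>0$. By Lemma \ref{l:commute}, and since $V\seq W_j$,
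\[
\nu\big(V\setminus p_{x^j}^{-1}(E_j)\big)=\int_V\big(1-f_n^{E_j}\circ p_{x^j}\big)\,d\nu\leq\frac{\nu(V)}{2r}.
\]
Summing over $j$, we find that $V\cap\bigcap_jp_{x^j}^{-1}(E_j)$ has measure at least $\nu(V)/2$.
\end{proof}

By the claim and Lemma \ref{l:ultra}, there is an essential ultrafilter $\UU$ of $\Lambda(\TT)$ that contains every $\UU^n$, and contains $p_x^{-1}(E)$ whenever $E\in\Sigma(\TT)$ and $x\in\theta(E)$. Thus $\theta(E)\seq\varphi_{\UU}(E)$ for all $E\in\Sigma(\TT)$. Applying this to the complement as well, we obtain
\[
\theta(E)\seq\varphi_{\UU}(E)\seq X\setminus\theta(X\setminus E).
\]
Now (\ref{e:ae}), for $E$ and for $X\setminus E$, shows that $\varphi_{\UU}(E)\sd E$ is negligible. So $\UU$ is exact.
\end{proof}

\section{Construction of the lifting}\label{s:main}

We can now answer Fremlin's first question.

\begin{theorem}\label{t:main}
For every family of probability spaces, the completed product measure has a lifting that respects coordinates.

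More precisely, for each $i\in I$ let $\tau_i$ be a lifting of a subalgebra $\Alg_i\seq\Sigma_i$. Assume that every $\Alg_i$ is countable, except for at most one index $k$, for which $\Alg_k=\Sigma_k$. Then there are a lifting $\varphi$ for $\mu$ and an essential ultrafilter $\UU$ of $\Lambda$ such that:
\begin{enumerate}
\item[(i)] $\varphi(E)=\{x\in X\mid p_x^{-1}(E)\in\UU\}$ for all $E\in\Sigma$;
\item[(ii)] $\varphi$ respects coordinates;
\item[(iii)] the marginal $\varphi_i$ extends $\tau_i$, for each $i\in I$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is the case in which $\Alg_i=\{\varnothing,X_i\}$ for all $i$. For the second, we build an increasing transfinite sequence of stages.

\begin{claim}\label{c:start}
There is a stage $(\TT^0,\UU^0)$ with $T_i^0=\{\varnothing,X_i\}$ for $i\neq k$ and, if $k$ is present, with $T_k^0=\Sigma_k$ and $\rho_{\UU^0,k}=\tau_k$.
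\end{claim}
\begin{proof}[Proof of Claim \ref{c:start}]
If there is no exceptional index, take $\UU^0=\{\Omega\}$. Otherwise consider the sets $[B]_{k,v}$ with $B\in\Sigma_k$ and $v\in\tau_k(B)$. For fixed $v$, the sets $B$ with $v\in\tau_k(B)$ are non-null and closed under finite intersections. Different values of $v$ give independent coordinates of $\Omega$. So all finite intersections of the sets $[B]_{k,v}$ have positive measure. Let $\UU^0$ be an essential ultrafilter of $\Lambda(\TT^0)$ containing them. Then $\tau_k(B)\seq\rho_{\UU^0,k}(B)$ for all $B$, and taking complements gives equality. As $\Sigma(\TT^0)$ consists of the sets $[B]_k$, the ultrafilter $\UU^0$ is exact by Lemma \ref{l:basic}(i).
\end{proof}

For each $i\neq k$, list $\Sigma_i$ in a well-ordered sequence, with repetitions allowed, whose terms of finite index enumerate $\Alg_i$. Concatenate these lists along a well-ordering of the indices $i\neq k$, to obtain a sequence of pairs $(i_{\xi},A_{\xi})_{\xi<\gamma}$. We define stages $(\TT^{\xi},\UU^{\xi})$ for $\xi\leq\gamma$, starting from Claim \ref{c:start}. At limit ordinals we use Lemma \ref{l:limit}. To pass from $\xi$ to $\xi+1$ we use Lemma \ref{l:succ}, with $i=i_{\xi}$ and $A=A_{\xi}$. Thus, for $i\neq k$, the $\sigma$-algebra $T_i^{\xi}$ is generated by the sets listed with index $i$ before $\xi$.

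We must say how $A'$ is chosen. Suppose first that $A$ occupies a finite position in the list for $i$. Then $T_i^{\xi}$ is a finite subalgebra of $\Alg_i$, and we may assume inductively that $\rho_{\UU^{\xi},i}$ agrees with $\tau_i$ on it. With $g$ as in Lemma \ref{l:succ}, the sets $\{g=1\}\setminus A$ and $A\setminus\{g>0\}$ are null members of $\Alg_i$. Therefore
\[
\tau_i(\{g=1\})\seq\tau_i(A)\seq\tau_i(\{g>0\}),
\]
and $A':=\tau_i(A)$ satisfies (\ref{e:admissible}). With this choice, $\rho_{\UU^{\xi+1},i}$ and $\tau_i$ agree on $T_i^{\xi}\cup\{A\}$, and hence on the finite algebra $T_i^{\xi+1}$. At all other positions, choose any $A'$ provided by Lemma \ref{l:succ}(i).

At the end, $T_i^{\gamma}=\Sigma_i$ for all $i$. So $\UU:=\UU^{\gamma}$ is an exact essential ultrafilter of $\Lambda$, and $\rho_{\UU,i}$ extends $\tau_i$ for each $i$. By Lemma \ref{l:basic}(iii), $\varphi_{\UU}$ is a lifting of $\Sigma$. Let $\varphi$ be its extension to $\overline{\Sigma}$; then (i) holds.

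If $E\in\overline{\Sigma}$ is determined by $J$, then by Lemma \ref{l:determined} it differs negligibly from a set $E_0\in\Sigma$ that is determined by $J$. Hence $\varphi(E)=\varphi_{\UU}(E_0)$ is determined by $J$, by Lemma \ref{l:basic}(ii). This proves (ii). Finally, $\varphi_i=\rho_{\UU,i}$ by Lemma \ref{l:basic}(i), which gives (iii).
\end{proof}

Freudenthal's theorem turns this into a statement about functions. It shows that the linear liftings of \cite{MMS00} have multiplicative counterparts.

\begin{corollary}\label{c:functions}
There is a minimal prime $\p$ of $L^{\infty}(\nu)$ such that the formula
\[
(Lf)(x):=(f\circ p_x)^{\sharp}(\p)
\]
defines a unital homomorphism of Riesz spaces, and of rings, from $L^{\infty}(\mu)$ into the bounded $\overline{\Sigma}$-measurable functions, with $Lf=f$ almost everywhere. If $f$ has a representative that depends only on the coordinates in $J$, then $Lf$ depends only on those coordinates.
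\end{corollary}
\begin{proof}
Take $\p:=\p_{\UU}$, with $\UU$ and $\varphi$ as in Theorem \ref{t:main}. For each $x$, the map $f\mapsto(Lf)(x)$ is a unital Riesz homomorphism of norm one. By Lemma \ref{l:ultra}, $L\one_E=\one_{\varphi(E)}$. So all the assertions hold for linear combinations of characteristic functions, and they pass to uniform limits. For the last assertion, approximate $f$ by step functions whose level sets are determined by $J$.
\end{proof}

A lifting $\varphi$ on a topological measure space is \emph{strong} if $U\seq\varphi(U)$ for each measurable open set $U$.

\begin{corollary}\label{c:strong}
Suppose that each $X_i$ is a second countable space whose non-empty open sets are measurable and of positive measure. Then $\mu$ has a strong lifting that respects coordinates.
\end{corollary}
\begin{proof}
Let $\Alg_i$ be the algebra generated by a countable base of $X_i$, and let $N_i$ be the union of its null members. For $v\notin N_i$, put $\VV_v:=\{A\in\Alg_i\mid v\in A\}$. For $v\in N_i$, let $\VV_v$ be an ultrafilter of $\Alg_i$ that has no null member and contains the basic neighbourhoods of $v$. It exists because finite intersections of these neighbourhoods have positive measure. Then $\tau_i(A):=\{v\mid A\in\VV_v\}$ defines a lifting of $\Alg_i$, and $B\seq\tau_i(B)$ for each basic open set $B$.

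Let $\varphi$ be given by Theorem \ref{t:main}. Then $W\seq\varphi(W)$ for each finite intersection $W$ of sets $[B]_i$ with $B$ basic open. Every open set is a union of such sets $W$, and $\varphi$ preserves inclusion.
\end{proof}

Because our liftings restrict to all subproducts, a counting argument makes the marginals on equal factors coincide. For one space and finite powers, the next result contains Talagrand's theorem on consistent liftings.

\begin{corollary}\label{c:consistent}
Let $\mathscr Y$ be a set of complete probability spaces. One can choose a lifting $\rho_Y$ on each $Y\in\mathscr Y$ so that the following holds. Every product of members of $\mathscr Y$, with arbitrary repetitions, has a lifting that respects coordinates and has marginal $\rho_Y$ on each factor equal to $Y$.
\end{corollary}
\begin{proof}
Let $\kappa$ be an infinite regular cardinal that exceeds the number of liftings on $Y$, for every $Y\in\mathscr Y$. Apply Theorem \ref{t:main} to the product of $\kappa$ copies of each $Y$. For each $Y$, some $\kappa$ of its copies receive the same marginal $\rho_Y^{\kappa}$. By (\ref{e:sub}), the family $(\rho_Y^{\kappa})_{Y\in\mathscr Y}$ has the required property for all products with at most $\kappa$ factors. The families of liftings indexed by $\mathscr Y$ form a set, so one of them occurs for arbitrarily large $\kappa$.
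\end{proof}

\section{Examples, and the question of symmetry}\label{s:ex}

Example \ref{ex:coins} shows the construction in a simple case. Examples \ref{ex:two} and \ref{ex:swap} recall two known limitations on liftings of products. The second of them leads to Fremlin's problem (b), which we then settle.

\begin{example}\label{ex:coins}
Let $I=\N$ and $X_i=\{0,1\}$, with $0<\mu_i(\{1\})<1$. This is a sequence of biased coins: there are infinitely many factors, and none is Maharam-type-homogeneous. Let $T_i^n$ be $\Sigma_i$ for $i<n$, and trivial for $i\geq n$. Let $\UU^n$ be generated by the atom
\[
\{\omega\mid\omega(i,v)=v\text{ for all }i<n\text{ and }v\in\{0,1\}\}.
\]
Then $\varphi_{\UU^n}$ is the identity on $\Sigma(\TT^n)$. The set $\theta(E)$ in (\ref{e:theta}) consists of the points $x$ for which the conditional probability of $E$, given the first $n$ coordinates of $x$, tends to $1$. A single application of Lemma \ref{l:limit} now suffices. The sets $p_x^{-1}(E)$ with $x\in\theta(E)$ lie in an essential ultrafilter, and every such ultrafilter yields a lifting that respects coordinates.
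\end{example}

\begin{example}\label{ex:two}
Theorem \ref{t:main} cannot allow two exceptional indices. Let $Z$ be the Stone space of the Lebesgue measure algebra, with its usual measure. Let $\psi$ be the lifting that sends each measurable set to the clopen set equivalent to it. Then no lifting for the completed product measure on $Z\times Z$ sends every measurable rectangle $A\times B$ to $\psi(A)\times\psi(B)$; see \cite[346K--346L]{Fremlin}.
\end{example}

From now on $X=\{-1,1\}^{\N}$, with the usual measure $\mu$; the change of alphabet is only for convenience. A permutation $\sigma$ of $\N$ acts on $X$ by $(\sigma y)_{\sigma(i)}=y_i$. A lifting or lower density $\theta$ is \emph{invariant} under $\sigma$ if $\theta(\sigma E)=\sigma\theta(E)$ for all measurable $E$.

\begin{example}\label{ex:swap}
Let $\sigma$ interchange $2n$ and $2n+1$ for all $n$. Let $E$ be the set of those $y$ for which there is an $n$ with $y_{2n}\neq y_{2n+1}$, and $y_{2n}=1$ for the least such $n$. Then $\sigma E$ differs negligibly from $X\setminus E$. A lifting invariant under $\sigma$ would place a constant sequence in the lift of $E$ if, and only if, it placed it in the lift of $X\setminus E$. So there is no such lifting.
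\end{example}

This argument does not apply to lower densities, which may leave a point out of both $\theta(E)$ and $\theta(X\setminus E)$. Indeed, the lower density $\theta$ of Example \ref{ex:coins}, for fair coins, is invariant under all permutations of finite support. The obstruction in the next proof lies at typical points, and uses three permutations that depend on the point.

\begin{theorem}\label{t:perm}
No lower density for the usual measure on $\{-1,1\}^{\N}$ is invariant under all permutations of the coordinates.
\end{theorem}
\begin{proof}
Suppose that $\theta$ is such a lower density. For finite $F\seq\N$ put $S_F(y):=\sum_{i\in F}y_i$. Choose pairwise disjoint sets $I_n\seq\N$, $n\geq1$, with $|I_n|=2^{n+1}$ and with $R:=\N\setminus\bigcup_nI_n$ infinite. Put $d_n:=2^{3n/4}$, and
\[
E_m:=\{y\in X\mid |S_{I_n}(y)|\leq d_n\text{ for all }n\geq m\}.
\]
By Chebyshev's inequality, $\mu(\{|S_{I_n}|>d_n\})\leq2^{1-n/2}$. So the increasing union $\bigcup_mE_m$ is conull. Discarding countably many negligible sets, we find a point $x\in X$ and an integer $m\geq1$ such that:
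\begin{enumerate}
\item[(1)] $x\in E_m\cap\theta(E_m)$, and $4\sum_{n\geq m}2^{-n/4}\leq1/2$;
\item[(2)] $x\in\theta(C)$ for every clopen set $C$ that contains $x$;
\item[(3)] $x$ takes both values infinitely often on $R$.
\end{enumerate}
Call $i\in\N$ \emph{positive} or \emph{negative} according to the sign of $x_i$. Call a sequence $(F_n)_{n\geq m}$ of pairwise disjoint sets \emph{balanced} if each $F_n$ consists of $2^n$ positive and $2^n$ negative indices, and infinitely many indices of each sign lie outside $\bigcup_nF_n$.

\begin{claim}\label{c:balanced}
If $(F_n)_{n\geq m}$ is balanced, then $x\in\theta(H)$, where
\[
H:=\{y\in X\mid |S_{F_n}(y)|\leq2d_n\text{ for all }n\geq m\}.
\]
\end{claim}
\begin{proof}[Proof of Claim \ref{c:balanced}]
For $n\geq m$, the set $I_n$ has $2^n+e_n$ positive and $2^n-e_n$ negative members, where $2|e_n|=|S_{I_n}(x)|\leq d_n$ by (1). Remove $|e_n|$ indices of one sign from $F_n$, and add $|e_n|$ indices of the other sign from outside $\bigcup_lF_l$, to obtain a set $F_n'$ with the same number of indices of each sign as $I_n$. We can do this so that the $F_n'$ are pairwise disjoint, and infinitely many indices of each sign remain outside their union. By (3), there is then a sign-preserving permutation $\sigma$ of $\N$ with $\sigma(I_n)=F_n'$ for all $n\geq m$.

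Since $\sigma x=x$, invariance and (1) give $x\in\theta(\sigma E_m)$. If $y\in\sigma E_m$, then $|S_{F_n'}(y)|\leq d_n$ for all $n\geq m$. As $|F_n\sd F_n'|=2|e_n|\leq d_n$, it follows that $y\in H$. Hence $x\in\theta(\sigma E_m)\seq\theta(H)$.
\end{proof}

For $n\geq m$ choose a set $P_n$ of $2^n$ positive indices and a set $N_n$ of $2^n$ negative indices. Choose them all pairwise disjoint, leaving infinitely many indices of each sign unused. Split $P_{n+1}$ into two sets $P_n'$ and $P_n''$ of size $2^n$. The three sequences
\[
(P_n\cup N_n)_{n\geq m},\qquad(P_n'\cup N_n)_{n\geq m},\qquad(P_n''\cup N_n)_{n\geq m}
\]
are balanced. Let $K$ be the intersection of the three corresponding sets $H$ with the clopen set $\{y\mid y_i=1\text{ for all }i\in P_m\}$. By Claim \ref{c:balanced} and (2), we have $x\in\theta(K)$.

Now let $y\in K$ and $n\geq m$. The contribution of $N_n$ cancels, so that
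\[
|S_{P_n'}(y)-S_{P_n}(y)|=|S_{P_n'\cup N_n}(y)-S_{P_n\cup N_n}(y)|\leq4d_n,
\]
and likewise for $P_n''$. Hence $|S_{P_{n+1}}(y)-2S_{P_n}(y)|\leq8d_n$. The averages $a_n:=2^{-n}S_{P_n}(y)$ therefore satisfy
\[
a_m=1,\qquad|a_{n+1}-a_n|\leq4\cdot2^{-n/4}.
\]
By (1), $a_n\geq1/2$ for all $n\geq m$. Chebyshev's inequality now gives
\[
\mu(K)\leq\mu\big(\{S_{P_n}\geq2^{n-1}\}\big)\leq4\cdot2^{-n}\qquad\text{for every }n\geq m.
\]
So $K$ is null and $\theta(K)=\varnothing$, contradicting $x\in\theta(K)$.
\end{proof}

\begin{remark}
Theorem \ref{t:perm} also excludes linear liftings that commute with all permutations of the coordinates. If $L$ is a linear lifting, that is, a positive unital linear selection of bounded measurable representatives for $L^{\infty}(\mu)$, then $E\mapsto\{x\mid(L\one_E)(x)=1\}$ is a lower density with all the symmetries of $L$.
\end{remark}

\end{document}
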